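\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Dynamical Casimir effect to all orders\\ in the amplitude of the motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study pair creation for a real scalar field in $d+1$ dimensions, coupled with
strength $\lambda$ to a moving surface. From the worldline representation we
obtain a finite expression, exact in $\lambda$, for the imaginary part of the
effective action at every order in the deformation. We evaluate the fourth order
for a harmonic wave and find a correction to the Dirichlet limit of order
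$1/\lambda$, absent at second order. For a plane in rigid motion we sum all the
orders in the amplitude of the $\lambda^{-j}$ term whenever $d+j$ is even: the
sum is a local functional of the proper acceleration $\alpha$. In the Dirichlet
case we also derive this without expanding in the amplitude. In $2+1$ dimensions
the vacuum persistence probability for a mirror of length $L$ is exactly
$\exp(-\frac{L}{256}\int\alpha^2\dd\tau)$, even for relativistic motion. In $3+1$
dimensions we obtain the $1/\lambda$ term to all orders, together with upper and
lower bounds on the Dirichlet term.
\end{abstract}

\section{Introduction}

A mirror in non-uniform motion creates particles. For a massless field in $1+1$
dimensions, this Dynamical Casimir Effect (DCE) can be treated for any
trajectory, with perfect~\cite{Moore,FD} or semitransparent~\cite{Nicolaevici}
mirrors. In higher dimensions, apart from special motions such as uniform
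acceleration~\cite{CD}, one expands either in the displacement $\psi$ of the
mirror~\cite{FV,MNM,GK} or in its coupling $\lambda$ to the field~\cite{LCC}.

Fosco and Guntsche~\cite{FG_WL} have applied the worldline method~\cite{Gies} to
a moving $\delta$-potential. They obtained the imaginary part of the effective
action $\Gamma$ at second order in $\psi$, as a series in $1/\lambda^2$, and left
the fourth order open. Their treatment of a wedge~\cite{FG_wedge} is also of
second order. Their fourth-order results, for $\Gamma$ on a plane
wave~\cite{FG_D} and for the pair amplitudes~\cite{FG_amp}, concern the Dirichlet
limit.

Here we remove the restriction to second order. We first give $\Im\Gamma$ at every
order in $\psi$ and any $\lambda$, and work out the fourth order. We then show
that, for rigid motion, half of the coefficients of the $1/\lambda$ expansion can
be summed to all orders in the amplitude. The simplest cases are
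\begin{equation}\label{eq:headline}
\frac{2\Im\Gamma}{L}\bigg|_{d=2,\ \lambda=\infty}=\frac{1}{256}\int\dd\tau\,\alpha^2\;,
\qquad
\frac{2\Im\Gamma}{L^2}\bigg|_{d=3,\ \text{order }1/\lambda}
=-\frac{1}{315\pi\lambda}\int\dd\tau\,\alpha^4\;,
\end{equation}
where $\tau$ is the proper time, $\alpha$ the proper acceleration and $L$ the
linear size of the mirror. To our knowledge, these formulas are new.

Several of the tools are borrowed. Determinants on the surface are used
in~\cite{GK,FG_D}, and the subtraction of a retarded loop is the idea behind
Feynman's tree theorem~\cite{Feynman}. That the logarithmic part of $\Gamma$ gives
a local production rate is known for weak homogeneous gravitational
fields~\cite{ZS,ADS}. Our nonperturbative argument is modeled on the trace
identities of scattering theory~\cite{ZF}. In the Dirichlet case, the local
functionals that appear are continuations of the heat kernel coefficients of a
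plane curve~\cite{SW,Smith}.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:eff} contains the
expansion in $\psi$, its imaginary part and the fourth-order term.
Section~\ref{sec:rigid} deals with rigid motion of arbitrary amplitude, and
Sect.~\ref{sec:conc} contains our conclusions.

\section{The model}\label{sec:model}

We use natural units and write $x=(x_\parallel,x_d)$, where $x_\parallel$ comprises
the Euclidean time and $d-1$ spatial coordinates. The surface $\Sigma$ is
$x_d=\psi(x_\parallel)$, and the action of the massless field is
\begin{equation}\label{eq:action}
\mathcal S=\frac12\int\dd^{d+1}x\;\varphi\,(-\partial^2+V)\,\varphi\;,\qquad
V=\lambda\,g^{\sigma/2}\,\delta\big(x_d-\psi(x_\parallel)\big)\;,\qquad
g\equiv1+(\partial\psi)^2\;,
\end{equation}
with $\lambda>0$. For $\sigma=0$ this is the model of~\cite{FG_WL}. For $\sigma=1$
it is the covariant mirror of Barton and Calogeracos~\cite{BC}, whose coupling per
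unit proper area is constant. The two models have the same $\Im\Gamma$ at second
order, and also in the Dirichlet limit $\lambda\to\infty$. We shall see that they
differ at fourth order when $\lambda$ is finite, so we keep both. We set
$\mu\equiv\lambda/2$.

\section{Effective action}\label{sec:eff}

The Euclidean effective action is
\begin{equation}\label{eq:wl}
\Gamma_E=-\frac{1}{2}\int_0^\infty\frac{\dd T}{T}\,
\frac{\sum_ic_i\,e^{-m_i^2T}}{(4\pi T)^{\frac{d+1}{2}}}
\int\dd^{d+1}x\,\Big[\big\langle e^{-\int_0^T\dd T'\,V(x(T'))}\big\rangle_x-1\Big]\;,
\end{equation}
where the average is over free closed paths through $x$~\cite{Gies,FG_WL}. The term
$c_0=1$, $m_0=0$ is the physical one. The others are Pauli--Villars regulators,
with $\sum_ic_im_i^{2r}=0$ for as many values $r=0,1,\dots$ as needed. The sum over
$i$ will be implicit, and the value for a static plane will be subtracted. We
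reserve $\Gamma$ for the real-time action, so that the vacuum persistence
probability is $e^{-2\Im\Gamma}$.

\subsection{Perturbative expansion}\label{sec:pert}

We sum the dependence on $\lambda$ before expanding in $\psi$. The $\lambda^N$ term
of~\eqref{eq:wl} is a loop that meets $\Sigma$ at $N$ points and is free in between.
Taking the $N$ intervals of proper time as variables, cyclic symmetry gives this
term as $\frac{(-1)^{N+1}}{2N}\Tr(\lambda g^{\sigma/2}G)^N$, where
\begin{equation}\label{eq:G}
G(x_\parallel,y_\parallel)=\int_0^\infty\frac{\dd T}{\sqrt{4\pi T}}\;
e^{-[\psi(x_\parallel)-\psi(y_\parallel)]^2/4T}\,
\langle x_\parallel|e^{-TP^2}|y_\parallel\rangle\;,\qquad
P^2\equiv-\partial_\parallel^2+m_i^2\;.
\end{equation}
Hence $\Gamma_E=\frac12\Tr\log(1+\lambda g^{\sigma/2}G)$.

Multiplying a kernel by $\psi(x_\parallel)-\psi(y_\parallel)$ amounts to applying
$\ad_\psi=[\psi,\,\cdot\,]$. The term of order $\psi^{2n}$ in~\eqref{eq:G} therefore
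contains $\int\dd T\,T^{-n-1/2}\ad_\psi^{2n}e^{-TP^2}$. This converges at $T=0$,
because $\ad_\psi^{2n}$ annihilates the differential operators $P^{2l}$ with $l<n$.
Using $\Gamma(\frac12-n)=(-4)^nn!\sqrt\pi/(2n)!$, we get
$2G=\sum_{n\ge0}\ad_\psi^{2n}(P^{2n-1})/(2n)!$. It follows that
$1+\lambda g^{\sigma/2}G=g^{\sigma/2}(1+\mu/P)(1+DW)$, with
\begin{equation}\label{eq:DW}
D=D(P)\equiv\frac{\mu P}{\mu+P}\;,\qquad W=\sum_{n\ge1}W_n\;,\qquad
W_n=\frac{\ad_\psi^{2n}P^{2n-1}}{(2n)!}
+\binom{-\sigma/2}{n}\frac{(\partial\psi)^{2n}}{\mu}\;.
\end{equation}
The factor $g^{\sigma/2}$ drops out of the determinant because $\sum_ic_i=0$, and the
factor $1+\mu/P$ is the static plane. Thus
$\Gamma_E=\frac12\Tr\log(1+DW)$, and its term of order $\psi^{2n}$ is
\begin{equation}\label{eq:master}
\Gamma_{E,2n}=\sum_{N=1}^n\frac{(-1)^{N+1}}{2N}
\sum_{n_1+\dots+n_N=n}\Tr\big[DW_{n_1}\cdots DW_{n_N}\big]\;.
\end{equation}
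In particular, for any $\psi$,
\begin{equation}\label{eq:G24}
\Gamma_{E,2}=\tfrac12\Tr DW_1\;,\qquad
\Gamma_{E,4}=\tfrac12\Tr DW_2-\tfrac14\Tr(DW_1)^2\;.
\end{equation}

The momentum-space rules are simple. Let $k_1,\dots,k_r$ be the momenta carried by
$r$ factors of $\psi$. For $A\subset\{1,\dots,r\}$ put
$\kappa_A=[(p+\sum_{l\in A}k_l)^2+m_i^2]^{1/2}$. The vertex $\ad_\psi^rP^{r-1}$, with
incoming momentum $p$, is then $\sum_A(-1)^{|A|}\kappa_A^{r-1}$. Writing
$\int_p\equiv\int\dd^dp/(2\pi)^d$, we have
\begin{equation}\label{eq:kernel}
\Gamma_{E,2n}=\int_{k_1,\dots,k_{2n}}(2\pi)^d\delta\Big(\sum_lk_l\Big)
\prod_l\widetilde\psi(k_l)\int_pf_{2n}(p;k)\;,
\end{equation}
where $f_{2n}$ is a real polynomial in the $\kappa_A$, the $D(\kappa_A)$ and the
products $k_l\cdot k_{l'}$.

\subsection{Imaginary part and pair creation}\label{sec:im}

We multiply the time components of $p$ and of all the $k_l$ by $e^{-\ii\theta}$, and
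let $\theta$ go from $0$ to $\pi/2$. Along the way $\Re\kappa_A\ge0$, so $D$ is never
singular. The kernel of $\Gamma$ is minus the continued Euclidean kernel. Since
$\dd p_0=-\ii\,\dd\omega$, it equals $\ii\int_pf^F_{2n}$, where the integral is now
over Minkowski momenta, and $F$ means that a line with momentum
$(\omega,\mathbf p)$ carries
$\kappa^F=(\mathbf p^2+m_i^2-\omega^2-\ii0)^{1/2}$. We call the line \emph{open} if
$q^2\equiv\omega^2-\mathbf p^2-m_i^2>0$. Then $\kappa^F=-\ii q$, with $q>0$.

Let $f^R_{2n}$ be the same function, evaluated with the retarded root
$\kappa^R=(\mathbf p^2+m_i^2-(\omega+\ii0)^2)^{1/2}$. On an open line,
$\kappa^R=-\ii q\operatorname{sgn}\omega$. The regulated $f^R_{2n}$ is analytic and
decays in the upper half-plane of the loop frequency, so $\int\dd\omega\,f^R_{2n}=0$.
Moreover, $\int_pf^F_{2n}$ is even under $k\to-k$, while $\prod\widetilde\psi$ goes
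into its conjugate. Therefore
\begin{equation}\label{eq:cut}
\Im\Gamma_{2n}=\int_{k_1,\dots,k_{2n}}(2\pi)^d\delta\Big(\sum_lk_l\Big)
\prod_l\widetilde\psi(k_l)\int_p\Re\big(f^F_{2n}-f^R_{2n}\big)\;.
\end{equation}

If no open line has negative frequency, $f^F=f^R$. If none has positive frequency,
$f^F=(f^R)^*$. In both cases the integrand of~\eqref{eq:cut} vanishes. Its support
thus requires one line in the future light cone and another in the past one, which
confines $p$ to a bounded region. Heavy regulators cannot meet this condition, and
we may omit them.

Equation~\eqref{eq:cut} gives $\Im\Gamma$ at every order, exactly in $\lambda$, as the
integral of a bounded algebraic function over a bounded region. No subtraction is
needed. At fixed external momenta, its expansion in $1/\lambda$ converges for large
enough $\lambda$.

\subsection{Fourth-order term at finite coupling}\label{sec:fourth}

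Take $\psi=2a\cos(k\cdot x_\parallel)$. There is no imaginary part unless $k$ is
timelike, and then we may use the frame where $\psi=2a\cos\Omega t$. Let $\kappa_l$
and $D_l$ refer to the momentum $p+lk$, and define
\begin{equation}
S\equiv\kappa_1+\kappa_{-1}-2\kappa_0-\sigma\Omega^2/\mu\;.
\end{equation}
The matrix elements needed in~\eqref{eq:G24} are $(W_1)_{0,0}=-a^2S$,
$(W_1)_{1,-1}=(W_1)_{-1,1}=a^2S/2$, and
\[
(W_2)_{0,0}=\tfrac14a^4\big(\kappa_2^3-4\kappa_1^3+6\kappa_0^3-4\kappa_{-1}^3
+\kappa_{-2}^3\big)+\text{const}\;.
\]
Terms that depend on a single line do not contribute to~\eqref{eq:cut}. Dropping
some of them and shifting $p$, the integrands per unit volume are
$f_2=-\frac12a^2D_0S$ and $f_4=a^4(t_1+t_2+t_3+t_4)$, where
\begin{equation}
\begin{aligned}
t_1&=\tfrac18\big(D_{-1}\kappa_1^3+D_1\kappa_{-1}^3\big)\;,&
t_2&=-\tfrac12D_0\big(\kappa_1^3+\kappa_{-1}^3\big)\;,\\
t_3&=-\tfrac14D_0^2S^2\;,&
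t_4&=-\tfrac18D_1D_{-1}S^2\;.
\end{aligned}
\end{equation}

For an open line, let $\mathsf e_l$ and $\ii\,\mathsf o_l$ extract the parts of a
function that are even and odd in $\kappa_l$, evaluated at $\kappa_l=-\ii q_l$. For a
line that is not open, $\mathsf e_l=1$ and $\mathsf o_l=0$. Then $f^F$ is obtained with
$\prod_l(\mathsf e_l+\ii\,\mathsf o_l)$, and $f^R$ by reversing the sign of $\mathsf o_l$
on the lines of negative frequency. Using the symmetry $\kappa_1\leftrightarrow\kappa_{-1}$,
\begin{equation}\label{eq:rule}
\int_p\Re(f^F-f^R)=-4\int_{C_1}\mathsf o_{-1}\mathsf o_0\,\mathsf e_1f
-2\int_{C_2}\mathsf o_{-1}\mathsf o_1\,\mathsf e_0f\;.
\end{equation}
In both regions the line $-1$ lies in the past cone, and we call $v$ its value of
$q$. The future cone contains the line $0$ in $C_1$ and the line $1$ in $C_2$, and we
call $u$ the corresponding $q$. Thus $u$ and $v$ are the normal momenta of a pair of
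total energy $\Omega$ in $C_1$, and $2\Omega$ in $C_2$. The third line is fixed by
$\kappa_1^2+\kappa_{-1}^2-2\kappa_0^2=-2\Omega^2$:
\begin{equation}
C_1:\ \ \kappa_1^2=-w^2\;,\quad w^2=2\Omega^2+2u^2-v^2\;;\qquad\quad
C_2:\ \ \kappa_0^2=\Omega^2-\tfrac12(u^2+v^2)\;.
\end{equation}

Let $R_q\equiv\mu^2/(\mu^2+q^2)$ be the reflection probability. On an open line,
\[
\mathsf o\,\kappa=-q\;,\quad\mathsf o\,\kappa^3=q^3\;,\quad
D=R_q\big(q^2/\mu-\ii q\big)\;,\quad\mathsf o(\kappa D)=-q^3R_q/\mu\;.
\]
Applying $\mathsf o_{-1}\mathsf o_0\mathsf e_1$ on $C_1$, we find $-a^2uvR_u/2$ for $f_2$,
zero for $t_1$, and
\begin{gather*}
t_2\to\tfrac12uv\,v^2R_u\;,\qquad
t_3\to-uv\,u^2R_u^2\Big(1-\frac{\sigma\Omega^2+u^2}{\mu^2}\Big)\;,\\
t_4\to-\tfrac12uv\,w^2R_vR_w\Big(1+\frac{\sigma\Omega^2-v^2}{\mu^2}\Big)\;.
\end{gather*}
Applying $\mathsf o_{-1}\mathsf o_1$ on $C_2$, we find zero for $f_2$ and $t_2$, and
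\begin{gather*}
t_1\to-\tfrac18uv\,(u^2R_v+v^2R_u)\;,\qquad t_3\to-\tfrac12uv\,D_0^2\;,\\
t_4\to-\tfrac18uv\Big[R_uR_v\Big(\frac{u^2+v^2-\sigma\Omega^2}{\mu}-2\kappa_0\Big)^2
-u^2R_v-v^2R_u\Big]\;.
\end{gather*}

Let $\langle\dots\rangle_E$ be the average, with weight $uv\,\dd^dp$, over the region of
total energy $E$. For $d=3$ the weight is $u^2v^2\dd u\,\dd v$ on the triangle
$u,v>0$, $u+v<E$. For any $d$, the Riesz formula~\cite{Riesz} for the convolution of
powers of the Lorentzian norm gives $\int_puv=\frac12\eta_dE^{d+2}$, with
\begin{equation}\label{eq:moments}
\eta_d=\frac{\Gamma(\frac{d+1}{2})^2}{4(4\pi)^{d/2}\,\Gamma(d+1)\,\Gamma(\frac d2+2)}\;,\qquad
\frac{\langle u^{2i}v^{2l}\rangle_E}{E^{2i+2l}}=
\frac{(\frac32)_i(\frac{d+1}{2})_i\,(\frac32)_l(\frac{d+1}{2})_l}
{(d+1)_{i+l}\,(\frac d2+2)_{i+l}}\;.
\end{equation}
Here $(\cdot)_i$ is the rising factorial. Collecting the terms, the imaginary part per
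unit time and unit area is
\begin{equation}\label{eq:fourth}
\frac{\Im\Gamma}{\mathcal TL^{d-1}}=\eta_d\,a^2\Omega^{d+2}\Big[\langle R_u\rangle_\Omega
+a^2\Big(\tfrac12\langle F_1\rangle_\Omega+2^{d+1}\langle F_2\rangle_{2\Omega}\Big)
+O(a^4)\Big]\;,
\end{equation}
where
\begin{align}
F_1&=-2v^2R_u+4u^2R_u^2\Big(1-\frac{\sigma\Omega^2+u^2}{\mu^2}\Big)
+2w^2R_vR_w\Big(1+\frac{\sigma\Omega^2-v^2}{\mu^2}\Big)\;,\label{eq:F1}\\
F_2&=\Re\bigg[\Big(\frac{\mu\kappa_0}{\mu+\kappa_0}\Big)^2
+R_uR_v\Big(\kappa_0+\frac{\kappa_0^2-(1-\frac\sigma2)\Omega^2}{\mu}\Big)^2\bigg]\;.
\label{eq:F2}
\end{align}
This holds for every $d$ and $\lambda$.

\subsection{Large-$\lambda$ corrections}\label{sec:large}

By~\eqref{eq:moments}, the first term of~\eqref{eq:fourth} is
\[
\langle R_u\rangle_\Omega={}_3F_2\Big(1,\tfrac32,\tfrac{d+1}{2};\,d+1,\tfrac d2+2;\,
-\tfrac{4\Omega^2}{\lambda^2}\Big)\;.
\]
Its Taylor series is the second-order result of~\cite{FG_WL}, for both odd and even
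$d$. The fourth-order terms have an expansion that converges for $\lambda>4\Omega$ and
begins with
\begin{align}
F_1&=4\Omega^2+8u^2-4v^2\nonumber\\
&\quad+\frac{2u^2v^2-4u^2(\sigma\Omega^2+3u^2)+2w^2(\sigma\Omega^2-2v^2-w^2)}{\mu^2}
+\dots\;,\label{eq:F1exp}\\
F_2&=2\kappa_0^2-\frac{(2-\sigma)\Omega^2\Re\kappa_0}{\mu}
+\frac{6\kappa_0^4-(4-\sigma)\Omega^2\kappa_0^2+(1-\frac\sigma2)^2\Omega^4}{\mu^2}
+\dots\;.\label{eq:F2exp}
\end{align}
In the Dirichlet limit the bracket in~\eqref{eq:fourth} is $1+b_d\,a^2\Omega^2$, with
\begin{equation}\label{eq:bd}
b_d=2+\frac{3+2^{d+2}(d-2)}{d+4}\;;\qquad
b_2=\tfrac52\;,\quad b_3=7\;,\quad b_4=\tfrac{147}{8}\;,\quad b_6=\tfrac{1047}{10}\;.
\end{equation}

The $1/\mu$ term in~\eqref{eq:F2exp} has no analogue at second order. It comes from
the region $u^2+v^2<2\Omega^2$, where the intermediate line is evanescent, and it is
negative for every $d\ge2$. For $d=3$, polar coordinates in the $(u,v)$ plane give
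$\langle\Re\kappa_0\rangle_{2\Omega}=3\pi\Omega/28$, so that
\begin{equation}\label{eq:d3}
\frac{\Im\Gamma}{\mathcal TL^2}=\frac{a^2\Omega^5}{360\pi^2}
\bigg[1-\frac{6\,\Omega^2}{7\lambda^2}+\dots
+a^2\Omega^2\Big(7-(2-\sigma)\frac{24\pi\Omega}{7\lambda}+\dots\Big)+O(a^4)\bigg]\;.
\end{equation}
At any fixed nonzero amplitude, the leading correction to the Dirichlet limit is thus
of order $1/\lambda$. It exceeds the $1/\lambda^2$ correction of~\cite{FG_WL} when
$4\pi(2-\sigma)a^2\Omega\lambda>1$, and it distinguishes between the two models.

We shall also need the $1/\lambda^2$ term for $d=2$ and $\sigma=1$. In that case the
numerators over $\mu^2$ in~\eqref{eq:F1exp} and~\eqref{eq:F2exp} average to
$-\frac{163}{16}\Omega^4$ and $\frac58\Omega^4$. The bracket in~\eqref{eq:fourth} then
contains
\begin{equation}\label{eq:d2}
-\frac{\Omega^2}{\lambda^2}\Big(1+\frac38\,a^2\Omega^2\Big)\;.
\end{equation}

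\section{Rigid motion}\label{sec:rigid}

We now take $\sigma=1$ and a plane that follows a trajectory $x_d=z(t)$. The function
$z$ is smooth, has compact support and satisfies $|\dot z|<1$. The proper time and
acceleration are $\dd\tau=(1-\dot z^2)^{1/2}\dd t$ and
$\alpha=\ddot z\,(1-\dot z^2)^{-3/2}$, and primes denote $\dd/\dd\tau$. We write
\begin{equation}
\frac{2\Im\Gamma}{L^{d-1}}\;\sim\;\sum_{j\ge0}\frac{\mathcal W^{(d)}_j}{\lambda^j}\;,
\end{equation}
where $\mathcal W^{(d)}_j$ is defined, at each order in $z$, by expanding the kernel
in~\eqref{eq:cut}.

\subsection{Sum over all orders in the amplitude}\label{sec:local}

The coefficient $f$ of $\lambda^{-j}$ in $f_{2n}$ is homogeneous of degree $2n+j$ in
the momenta and masses. Let $I(k)=\int_pf$ be its regulated Euclidean integral. The
argument of Sect.~\ref{sec:im} applies to $f$ unchanged, so the continuation of $I$
determines $\mathcal W_j^{(d)}$. All the $k_l$ now point along the time axis, so this
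continuation is just the rescaling $k\to\epsilon k$ with $\epsilon\to-\ii$.

Choose $\Lambda$ and the regulator masses much larger than all the $|k_l|$. The region
$|p|>\Lambda$, and the regulator fields in $|p|<\Lambda$, contribute to $I(\epsilon k)$ a
real power series in $\epsilon^2$ that converges for $|\epsilon|\le1$. Odd powers are
absent because of the symmetry $(p,k)\to(-p,-k)$. For $0<\epsilon\le1$, the rest is
\[
\epsilon^{N}\int_{|p|<\Lambda/\epsilon}f(p;k)\;,\qquad N\equiv2n+j+d\;,
\]
with $f$ massless. In the shell $\Lambda<|p|<\Lambda/\epsilon$ we may expand $f$ in
powers of $k$. The term of degree $r$ in $k$ has degree $N-d-r$ in $p$, and its angular
average vanishes for odd $r$. Its radial integral gives a multiple of
$\epsilon^r-\epsilon^N$ if $r\ne N$, and of $\epsilon^N\log\epsilon$ if $r=N$. Hence
\begin{equation}\label{eq:scaling}
I(\epsilon k)=\epsilon^N\big[H(k)-\mathcal R(k)\log\epsilon\big]
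+\text{real power series in }\epsilon^2\;.
\end{equation}
Here $H$ is real, and $\mathcal R$ is a real homogeneous polynomial of degree $N$,
namely the coefficient of $\log\Lambda$ in the cut-off integral.

If $d+j$ is even, so is $N$. At $\epsilon=-\ii$ the nonlocal function $H$ then drops out
of the imaginary part, and $\Im I=\frac\pi2\mathcal R(-\ii k)$. This holds for every $n$.
Let $\mathcal R_j[\psi]$ be the coefficient of $\lambda^{-j}\log\Lambda$ in
$\Gamma_E/L^{d-1}$. We have shown that
\begin{equation}\label{eq:local}
\mathcal W^{(d)}_j=-\pi\,\mathcal R_j\big|_{\text{continued to real time}}\;,\qquad
d+j\ \text{even}\;,
\end{equation}
to all orders in the amplitude.

The right-hand side can be summed because it is geometric. For $\sigma=1$, the operator
$g^{1/2}G$ is similar to $\mathcal G$, the free propagator restricted to $\Sigma$ and
acting with the area measure. Up to a constant,
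\begin{equation}\label{eq:geom}
\Gamma_E=\frac12\Tr\log\mathcal G
+\sum_{j\ge1}\frac{(-1)^{j+1}}{2j\,\lambda^j}\Tr\mathcal G^{-j}\;.
\end{equation}
The first term is the Dirichlet action. By~\eqref{eq:wl}, its logarithmic divergence is
a heat kernel coefficient, which is a local geometric invariant~\cite{Vassilevich}.

In the other terms, the coefficient of $\log\Lambda$ is the noncommutative residue of
$\mathcal G^{-j}$, that is, the integral of the part of its symbol of degree $-d$. This
residue is a trace and does not depend on the coordinates~\cite{Wodzicki}. We may thus
use the arc length $\ell$ of the Euclidean trajectory, whose curvature we call
$\mathcal C$. The kernel of $\mathcal G$ depends on the trajectory only through the
squared chord, $\Delta\ell^2(1-\mathcal C^2\Delta\ell^2/12+\dots)$. Its Taylor
coefficients are polynomials in $\mathcal C$ and its derivatives, and so is every term in
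the symbol of $\mathcal G^{-j}$.

The continuation replaces $\mathcal C$ by $-\alpha$, $\partial_\ell$ by
$-\ii\partial_\tau$, and the measure $\dd\ell$ by $\dd\tau$. We conclude that, \emph{for
even $d+j$, $\mathcal W_j^{(d)}$ is the proper-time integral of a polynomial in
$\alpha,\alpha',\dots$, even in $\alpha$ and of mass dimension $d+j$}. In even $d$, this
covers all the powers of $1/\lambda$ present in the series of~\cite{FG_WL}.

\subsection{Explicit coefficients}\label{sec:explicit}

Up to total derivatives, the possible integrands are $\alpha^2$ for $d+j=2$;
$\alpha'^2$ and $\alpha^4$ for $d+j=4$; and $\alpha''^2$, $\alpha^2\alpha'^2$ and
$\alpha^6$ for $d+j=6$. Equation~\eqref{eq:fourth} fixes all their coefficients except
that of $\alpha^6$.

For $z=2a\cos\Omega t$, the rapidity as a function of $\tau$ has frequency
$\Omega(1+a^2\Omega^2)$ and fundamental amplitude $2a\Omega(1+\frac34a^2\Omega^2)$, to the
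required order. Per unit of $t$, and through order $a^4$, this gives
\begin{gather*}
\int\dd\tau\,\big(\partial_\tau^r\alpha\big)^2\to
2a^2\Omega^{2r+4}\big[1+(2r+\tfrac52)a^2\Omega^2\big]\;,\\
\int\dd\tau\,\alpha^4\to6a^4\Omega^8\;,\qquad
\int\dd\tau\,\alpha^2\alpha'^2\to2a^4\Omega^{10}\;.
\end{gather*}
We compare these with~\eqref{eq:bd}--\eqref{eq:d2}, using $\eta_2=2^{-8}$,
$\eta_4=2^{-14}/\pi$ and $\eta_6=5/(3\cdot2^{21}\pi^2)$. The result is
\begin{equation}\label{eq:WD}
\mathcal W^{(2)}_0=\frac{J_1}{2^8}\;,\qquad
\mathcal W^{(4)}_0=\frac{J_2}{2^{17}\pi}\;,\qquad
\mathcal W^{(6)}_0=\frac{J_3}{3\cdot2^{23}\pi^2}\;,
\end{equation}
\begin{equation}\label{eq:Wlam}
\mathcal W^{(3)}_1=-\frac{1}{315\pi}\int\dd\tau\,\alpha^4\;,\qquad
\mathcal W^{(2)}_2=-\frac{1}{2^{11}}\int\dd\tau\,\big(8\alpha'^2-11\alpha^4\big)\;,
\end{equation}
where
\begin{equation}\label{eq:J}
\begin{gathered}
J_1=\int\dd\tau\,\alpha^2\;,\qquad
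J_2=\int\dd\tau\,\big(8\alpha'^2+37\alpha^4\big)\;,\\
J_3=\int\dd\tau\,\big(20\alpha''^2+1964\,\alpha^2\alpha'^2+1141\,\alpha^6\big)\;.
\end{gathered}
\end{equation}
The number $1141$ is derived below. For $d=2$, the single coefficient is already fixed at
second order, and the formula then predicts $b_2=5/2$, as found in~\eqref{eq:bd}.

The terms without derivatives can also be computed from a Euclidean circle of unit
radius. For transverse momentum of modulus $m$ and angular number $\nu$, the eigenvalue of
$\mathcal G$ is $I_\nu(m)K_\nu(m)\equiv e^{-h}/2$. Put $r^2=\nu^2+m^2$, $\xi=m^2/r^2$ and
$\vartheta=m\,\partial_m$. Bessel's equation and the Wronskian imply
$e^{2h}=r^2+\frac12\vartheta^2h-\frac14(\vartheta h)^2$. Iterating,
$h\sim\log r+\sum_{n\ge1}h_n/r^{2n}$, with
\begin{gather*}
h_1=\tfrac12\xi-\tfrac58\xi^2\;,\qquad
h_2=\tfrac12\xi-6\xi^2+\tfrac{113}{8}\xi^3-\tfrac{565}{64}\xi^4\;,\\
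h_3=\tfrac12\xi-\tfrac{235}{8}\xi^2+\tfrac{6421}{24}\xi^3-\tfrac{26035}{32}\xi^4
+\tfrac{3935}{4}\xi^5-\tfrac{19675}{48}\xi^6\;.
\end{gather*}
By~\eqref{eq:local} and~\eqref{eq:geom}, the coefficient of
$\lambda^{-j}\int\dd\tau\,\alpha^{d+j}$ is $-\frac\pi2|S^{d-1}|(2\pi)^{-d}$ times the
angular average of the coefficient of $\lambda^{-j}r^{-d}$ in
$-h+\log(1+2e^h/\lambda)$. With $\overline{\xi^i}=(\frac{d-1}{2})_i/(\frac d2)_i$, the
averages are
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
$(d,j)$&$(2,0)$&$(4,0)$&$(6,0)$&$(3,1)$&$(2,2)$\\ \hline
coefficient&$-h_1$&$-h_2$&$-h_3$&$2h_2+h_1^2$&$-4(h_2+h_1^2)$\\
average&$-\frac1{64}$&$-\frac{37}{8192}$&$-\frac{1141}{196608}$&$\frac{4}{315}$&$-\frac{11}{512}$
\end{tabular}
\end{center}
The entry $(6,0)$ gives the $\alpha^6$ term of $J_3$. The other four reproduce the
coefficients in~\eqref{eq:WD} and~\eqref{eq:Wlam}, which were obtained from phase-space
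integrals. They are independent checks of both~\eqref{eq:fourth} and~\eqref{eq:local}.

\subsection{Dirichlet limit}\label{sec:dirichlet}

A sum over all orders could miss contributions that are not analytic in the amplitude. We
now show that, for $\lambda=\infty$ and even $d$, there are none.

Each transverse momentum, of modulus $m$, behaves as a field of mass $m$ in $1+1$
dimensions. On the trajectory, its Feynman propagator is $K_0(\ii ms)/2\pi$, where
$s=[(t-t')^2-(z(t)-z(t'))^2]^{1/2}$. For $\Re M\ge0$, define the operators on
$L^2(\dd t)$
\begin{equation}
P_M=(M^2-\partial_t^2)^{1/2}\;,\qquad
B_M(t,t')=\frac1\pi\big[K_0(Ms)-K_0(M|t-t'|)\big]\;,
\end{equation}
and let $\mathcal D(M)=\det(1+P_MB_M)$. For $\Re M>0$, the operator
$\mathcal K_M\equiv P_M^{-1}+B_M$ is bounded and has the kernel $K_0(Ms)/\pi$. At
$M=\ii m$, $P_MB_M$ is the real-time form of $DW$, so the vacuum persistence amplitude of
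the mode is $\mathcal D(\ii m)^{-1/2}$. Hence
\begin{equation}\label{eq:rho}
\mathcal W^{(d)}_0=\int\frac{\dd^{d-1}\mathbf p}{(2\pi)^{d-1}}\,\varrho(|\mathbf p|)\;,\qquad
\varrho(m)\equiv\log|\mathcal D(\ii m)|\ge0\;.
\end{equation}
The inequality is unitarity, and it is the only physical input in what follows. We obtain
the even moments of $\varrho$ in four steps.

\paragraph{Analyticity and growth.}
Write $s=\beta(t,t')|t-t'|$. The function $\beta$ is smooth and bounded away from zero. The
difference $\beta-1$ vanishes unless $t$ or $t'$ lies in the support of $z$, and it is
$O(|t-t'|^{-2})$ at large separation, as are its derivatives. We have
\[
B_M=-\frac1\pi\int_1^\beta\frac{\dd y}{y}\;U\big(My|t-t'|\big)\;,\qquad U(x)\equiv xK_1(x)\;.
\]
For $\Re x\ge0$, $U$ and its first two derivatives are $O((1+|x|)^{1/2})$, except for a
logarithm in the second derivative at $x=0$. The first derivative vanishes at $x=0$.
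Therefore $B_M$ and its derivatives up to second order are square integrable in $(t,t')$.
In this norm they are continuous in $M$ and $O((1+|M|)^3)$.

Let $\chi$ be a smooth cutoff equal to one on the support of $z$, so that
$B_M=\chi B_M+(1-\chi)B_M\chi$. Each term is compactly supported in one variable, and
$(1+\partial_t)^{-1}$ times a cutoff is a Hilbert--Schmidt operator. Thus
$(1+\partial_t)B_M$ is a sum of two products of Hilbert--Schmidt operators. Since
$\|P_M(1+\partial_t)^{-1}\|\le1+|M|$, the operator $P_MB_M$ is of trace class. It follows
that $\mathcal D$ is analytic for $\Re M>0$, continuous for $\Re M\ge0$, and
\begin{equation}\label{eq:growth}
\log|\mathcal D(M)|\le\text{const}\,(1+|M|)^4\;.
\end{equation}

\paragraph{Absence of zeros.}
A zero of $\mathcal D$ with $\Re M>0$ would give a nonzero $\zeta\in L^2$ with
$\mathcal K_M\zeta=0$. For $\Im M^2>0$ and timelike separations,
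$\frac{\ii}{2\pi}K_0(Ms)$ is the Fourier transform of $(k^2-\omega^2-M^2)^{-1}$. For smooth
$\zeta$ of compact support, this gives
\[
\Re\langle\zeta,\mathcal K_M\zeta\rangle=2\Im M^2\int\frac{\dd\omega\,\dd k}{(2\pi)^2}\,
\frac{\big|\int\dd t\,\zeta(t)\,e^{\ii\omega t-\ii kz(t)}\big|^2}{|k^2-\omega^2-M^2|^2}\;\ge\;0\;.
\]
By density, conjugation and continuity, the inequality extends to all $\zeta\in L^2$ and
all $\Re M>0$. For fixed $\zeta\neq0$, the left-hand side is harmonic in $M$. It is not
identically zero, because
$M\langle\zeta,\mathcal K_M\zeta\rangle\to\int\dd t\,|\zeta|^2(1-\dot z^2)^{-1/2}$ as
$M\to+\infty$. By the minimum principle it is strictly positive, so $\mathcal D$ has no
zeros. For real $M$ the same inequality makes the eigenvalues of $1+P_MB_M$ positive. Thus
$\mathcal L\equiv\log\mathcal D$ is analytic for $\Re M>0$ and real on the real axis.

\paragraph{Dispersion relation.}
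By~\eqref{eq:rho} and~\eqref{eq:growth}, $\varrho$ is continuous and
$0\le\varrho\le\text{const}\,(1+m)^4$. Consider
\[
\Phi(M)=\frac{2M}{\pi}\,(1-M^2)^3\int_0^\infty\frac{\varrho(m)\,\dd m}{(1+m^2)^3\,(M^2+m^2)}\;.
\]
By Poisson's formula, $\Re\Phi$ has the same boundary values as $\Re\mathcal L$. It is also
polynomially bounded. So $\Re(\mathcal L-\Phi)$ vanishes on the imaginary axis and is bounded
above by some $C(1+|M|)^c$. By reflection it equals $\sum_na_n|M|^n\sin n\theta$, with
$\theta$ measured from that axis. Integrating the upper bound against
$n\sin\theta\pm\sin n\theta\ge0$, and letting $|M|\to\infty$, shows that $a_n=0$ for large
$n$. Hence
\begin{equation}\label{eq:disp}
\mathcal L(M)=\Phi(M)+\text{an odd real polynomial in }M\;.
\end{equation}

\paragraph{Large real $M$.}
Here $P_MB_M$ is a pseudodifferential operator of order $-2$, with semiclassical parameter
$1/M$. For $0\le y\le1$, the leading symbol of $1+yP_MB_M$ is
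\[
1-y+y\,\Big[\frac{\omega^2+M^2}{\omega^2+M^2(1-\dot z^2)}\Big]^{1/2}\;\ge\;1\;.
\]
The standard symbol expansion~\cite{DS} therefore applies to
$\mathcal L=\int_0^1\dd y\,\Tr[(1+yP_MB_M)^{-1}P_MB_M]$. Terms of odd order are odd in
$\omega$ and integrate to zero, leaving
\begin{equation}\label{eq:asym}
\mathcal L(M)\sim\frac M2\int(\dd t-\dd\tau)+\sum_{r\ge0}\frac{l_r}{M^{2r+1}}\;.
\end{equation}
Each $l_r$ is the integral of a polynomial in the derivatives of $z$, with coefficients
analytic in $\dot z^2<1$.

By~\eqref{eq:disp} and~\eqref{eq:asym}, the integral in $\Phi$ has a full asymptotic
expansion in $1/M^2$. Since $\varrho\ge0$, monotone convergence shows, one order at a time,
that all the moments of $\varrho$ are finite. Then $\Phi$ differs from
$\frac{2M}{\pi}\int_0^\infty\dd m\,\varrho/(M^2+m^2)$ by an odd polynomial. Comparing negative
powers of $M$, we obtain the sum rules
\begin{equation}\label{eq:sumrule}
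\int_0^\infty\dd m\;m^{2r}\varrho(m)=(-1)^r\,\frac\pi2\,l_r\;,\qquad r=0,1,2,\dots
\end{equation}

It remains to identify $l_r$. The substitution $z^2\to-\psi^2$, that is $z\to\ii\psi$, turns
$\mathcal L$ into twice the Euclidean action of a field of mass $M$. Integrating over
transverse momenta in $d=2r+2$, it turns $\frac12|S^{d-2}|(2\pi)^{1-d}\,l_r$ into
$\mathcal R_0$. On a term of dimension $2r+2$, this substitution differs from the Wick
rotation by the factor $(-1)^{r+1}$. Inserting~\eqref{eq:sumrule} into~\eqref{eq:rho} thus
gives $\mathcal W_0^{(d)}=-\pi\mathcal R_0$, which is~\eqref{eq:local}. In particular,
\emph{the formulas~\eqref{eq:WD} are exact for every smooth subluminal trajectory of compact
support}.

\subsection{Bounds in $3+1$ dimensions}

For $d=3$ we need an odd moment, $\mathcal W_0^{(3)}=\varrho_1/2\pi$, where
$\varrho_n\equiv\int_0^\infty\dd m\,m^n\varrho(m)$. From~\eqref{eq:WD} and~\eqref{eq:rho},
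\[
\varrho_0=\frac{\pi J_1}{2^8}\;,\qquad\varrho_2=\frac{\pi J_2}{2^{16}}\;,\qquad
\varrho_4=\frac{\pi J_3}{2^{21}}\;.
\]
Since $\varrho\ge0$, H\"older's inequality gives $\varrho_1^2\le\varrho_0\varrho_2$ and
$\varrho_2^3\le\varrho_1^2\varrho_4$. For a Dirichlet mirror on any of the trajectories
considered, with $z\not\equiv0$, we therefore have
\begin{equation}\label{eq:bounds}
\frac{1}{2^{14}}\sqrt{\frac{J_2^3}{2J_3}}\;\le\;\frac{2\Im\Gamma}{L^2}\;\le\;
\frac{\sqrt{J_1J_2}}{2^{13}}\;.
\end{equation}
For a long harmonic motion of small amplitude, the true value is given by~\eqref{eq:d3}, and
the two bounds are about $0.78$ and $1.23$ times that value.

\section{Conclusions}\label{sec:conc}

Equations~\eqref{eq:master} and~\eqref{eq:cut} give the imaginary part of the effective action
of a semitransparent surface at every order in its deformation and at any coupling. The fourth
order, Eq.~\eqref{eq:fourth}, shows two features that the second order does not. For $d\ge2$ the
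Dirichlet limit is approached as $1/\lambda$, and the approach depends on whether the coupling
includes the area element.

For the covariant mirror in rigid motion, the $\lambda^{-j}$ term is a local functional of the
proper acceleration whenever $d+j$ is even, and Eqs.~\eqref{eq:WD}--\eqref{eq:J} give the first
cases. At finite coupling we have established this to all orders in the amplitude. For a
Dirichlet mirror we have established it nonperturbatively. In $2+1$ dimensions it takes the form
of Larmor's formula, although it refers to the vacuum persistence probability and not to the
radiated energy.

The terms with odd $d+j$ depend on the nonlocal function $H$ in~\eqref{eq:scaling}, and we have
not summed them. The Dirichlet term in $3+1$ dimensions is one of these, and for it we have only
the bounds~\eqref{eq:bounds}. Higher sum rules~\eqref{eq:sumrule} could be used to tighten them.
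It would also be of interest to extend the sum rules to Neumann conditions, and from there to the
electromagnetic field.

\end{document}
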